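\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}

\newcommand\rH{{\rm H}}
\newcommand\Coker{{\rm Coker}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Quot{{\rm Quot}}
\newcommand\id{{\rm id}}
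\renewcommand\Re{{\rm Re}}
\renewcommand\Im{{\rm Im}}

\numberwithin{equation}{section}

\title[The diagonal property]
{The diagonal property for abelian threefolds and fourfolds
via reflexive sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a complex abelian variety of dimension $g$. It has the
diagonal property if its diagonal, or equivalently its origin, is the
scheme of zeros of a section of a vector bundle of rank $g$; this is
known to hold for abelian surfaces, Jacobians and their products.
We show that an abelian threefold has this property if and only if
it contains a divisor and a curve with odd intersection number.
More generally, we determine the finite subschemes of any smooth
projective threefold that are cut out by a section of a bundle of
rank $3$. We also establish the diagonal property for the general
members of infinitely many families of abelian fourfolds of Weil type.
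In both dimensions, this gives examples with Picard number $1$
which are not Jacobians.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Consider a smooth projective complex variety $X$ of dimension $n$.
We call a finite subscheme $Z \subset X$ a \emph{zero scheme}, if it
is the scheme of zeros of a section of some vector bundle of rank $n$;
then $Z$ is a local complete intersection. Following Pragacz, Srinivas
and Pati (see \cite{PSP}), $X$ has the \emph{diagonal property} if
the diagonal of $X \times X$ is cut out in the same way by a section of
a bundle of rank $n$. This implies that every point of $X$ is a zero
scheme, a condition known as the weak point property. For an abelian
variety, both properties just mean that the origin is a zero scheme,
since the diagonal is the preimage of the origin under the difference
map.

In dimension $2$, these questions are governed by Serre's construction
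of bundles of rank $2$; in particular, every abelian surface has
the diagonal property (see \cite[Thm.~1]{PSP}). There is no such
construction in higher codimension, and the known positive results rely
on special geometry: for instance, the point property is checked for
cubic threefolds in \cite{PSP}. The problem of deciding which abelian
varieties have the diagonal property was taken up by Debarre in
\cite{De08} (see also \cite{De}). He proved that Jacobians have it,
by using Picard bundles, and that many non-principally polarized abelian
varieties of dimension at least $3$ do not, by using integrality
properties of Chern classes. He also suggested that it might
characterize Jacobians among the principally polarized abelian
varieties with Picard number $1$. As far as we know, all the abelian
varieties for which the property has been established are products of
Jacobians and abelian surfaces.

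In this paper, we solve the problem in dimension $3$, and construct
new examples in dimension $4$. Our first result holds for an arbitrary
smooth projective threefold $X$: a finite local complete intersection
$Z \subset X$ is a zero scheme if and only if its length is even, or
$X$ satisfies the condition
\begin{equation}\label{eqn:odd}
D \cdot C \text{ is odd for some divisor } D
\text{ and some curve } C \text{ in } X
\end{equation}
(Theorem \ref{thm:three}). So (\ref{eqn:odd}) is equivalent to the weak
point property, and to the diagonal property when $X$ is abelian. In
particular, an abelian threefold with Picard number $1$ has the
diagonal property exactly when it has a polarization of odd degree
(Corollary \ref{cor:abelian}).

The proof goes through the correspondence between curves and reflexive
sheaves of rank $2$, due to Serre and Hartshorne (see
\cite[\S 4]{Hartshorne}). We choose a curve through $Z$, together with
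a twisted differential which defines $Z$ and has only double poles.
We then absorb these poles by attaching a non-reduced curve
(Proposition \ref{prop:attach}). The last step is a variant of
Ferrand's doubling construction (see \cite{Ferrand}), which was used by
B\u{a}nic\u{a} and Putinar to obtain bundles of rank $2$ with prescribed
Chern classes on threefolds (see \cite{BP}).

Our second result concerns abelian fourfolds of Weil type. For every
positive integer $d \equiv 3 \pmod 4$, we exhibit a $4$-dimensional
family of such fourfolds, with a polarization of type $(1,1,d,d)$,
whose general member has the diagonal property (Theorem
\ref{thm:four}). The very general member has Picard number $1$, and
hence is simple and is not a Jacobian.

These families contain products of an abelian surface with its dual.
On such a product, the two factors determine a sheaf of rank $2$ with
a single singular point, and we have to deform that sheaf. Deforming
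sheaves from these products to fourfolds of Weil type is an idea of
Markman, who used hyperholomorphic sheaves of higher rank to prove cases
of the Hodge conjecture (see \cite{Markman}); earlier, Schoen had
deformed a reducible surface in a similar situation by semiregularity
(see \cite{Schoen}). Our deformation argument is more elementary. On the
fourth power of an elliptic curve, our sheaf has an extra symmetry, and
hence arises from infinitely many product decompositions (Proposition
\ref{prop:sym}). So it deforms along infinitely many hypersurfaces
through one point of the moduli space, and this is enough.

The fourfolds with Picard number $1$ obtained in this way have no
principal polarization (see Remark \ref{rem:principal}). Thus, the
diagonal property does not single out the Jacobians among all abelian
varieties with Picard number $1$; but we do not decide whether it does so
among the principally polarized ones.

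\medskip

\noindent
{\bf Notation and conventions}. The ground field is $\bC$. We denote by
$X$ a smooth, irreducible, projective variety, with a very ample line
bundle $\cO_X(1)$. For a coherent sheaf $F$ on $X$, we set
\[ \cE^i(F) := \cE xt^i_{\cO_X}(F,\cO_X), \quad F^{\vee} := \cE^0(F). \]
Recall that $F$ has a locally free resolution of length at most $j$
if and only if $\cE^i(F) = 0$ for all $i > j$.

The ideal sheaf of a closed subscheme $Y$ is denoted by $\cI_Y$, the
length of a finite subscheme $Z$ by $\ell(Z)$, and the structure sheaf
of a point $x$ by $\bC_x$. A \emph{curve} in $X$ is a closed subscheme
of pure dimension $1$. If $T$ is a Cohen--Macaulay curve in a threefold
$X$, then its dualizing sheaf is
$\omega_T = \cE^2(\cO_T) \otimes \omega_X
= \cE^1(\cI_T) \otimes \omega_X$.
The \emph{degree} of a polarization $L$ of an abelian variety
is $\chi(L)$.

\section{Zero schemes and sheaves of rank two}
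\label{sec:zero}

\subsection{Extensions by line bundles}
\label{subsec:ext}

We begin with the formal part of Serre's construction. Let $F$ be
a coherent sheaf on $X$, and $L$ a line bundle. Every extension
\begin{equation}\label{eqn:ext}
0 \longrightarrow L \longrightarrow F' \longrightarrow F
\longrightarrow 0
\end{equation}
has a \emph{local class} $\xi \in \rH^0(X, \cE^1(F) \otimes L)$.

\begin{lemma}\label{lem:ext}

\begin{enumerate}

\item[{\rm (i)}] The sheaf $\cE^1(F') \otimes L$ is the cokernel of
$\xi : \cO_X \to \cE^1(F) \otimes L$, and
$\cE^i(F') \simeq \cE^i(F)$ for all $i \geq 2$.

\item[{\rm (ii)}] If $\rH^2(X, F^{\vee} \otimes L) = 0$, then every
section of $\cE^1(F) \otimes L$ is the local class of an extension.

\item[{\rm (iii)}] Let $j \geq 1$, and assume that $\cE^i(F) = 0$ for
all $i \neq 0,j$. Then $\cE^i(F^{\vee}) \simeq \cE^{i+j+1}(\cE^j(F))$
for all $i \geq 1$.

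\end{enumerate}

\end{lemma}

\begin{proof}
(i) Take the long exact sequence obtained by dualizing (\ref{eqn:ext}).

(ii) The local-to-global spectral sequence gives an exact sequence
\[ \Ext^1(F,L) \longrightarrow \rH^0(X,\cE^1(F) \otimes L)
\longrightarrow \rH^2(X, F^{\vee} \otimes L). \]

(iii) Choose a locally free resolution $F_j \to \cdots \to F_0$ of $F$.
By assumption, the dual sequence
\[ 0 \longrightarrow F^{\vee} \longrightarrow F_0^{\vee}
\longrightarrow \cdots \longrightarrow F_j^{\vee}
\longrightarrow \cE^j(F) \longrightarrow 0 \]
is exact. We conclude by dimension shifting.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $Z \subset X$ be a finite subscheme, and $Q$ a coherent sheaf of
rank $\dim(X) - 1$ such that $\cE^1(Q) \simeq \cO_Z$ and
$\cE^i(Q) = 0$ for all $i \geq 2$. Then $Z$ is a zero scheme.
\end{lemma}

\begin{proof}
Choose $L$ so ample that $\rH^2(X,Q^{\vee} \otimes L) = 0$. As $Z$ is
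finite, the sheaf $\cE^1(Q) \otimes L$ is generated by one global
section. By Lemma \ref{lem:ext}, that section is the local class of an
extension $0 \to L \to V \to Q \to 0$, where $V$ is locally free of
rank $\dim(X)$. The exact sequence
$V^{\vee} \to L^{-1} \to \cE^1(Q) \to 0$ shows that $Z$ is the scheme
of zeros of the resulting section of $V \otimes L^{-1}$.
\end{proof}

\subsection{Criteria in dimensions three and four}
\label{subsec:criteria}

When $\dim(X) = 4$, we say that a coherent sheaf $N$ is \emph{nodal}
at a point $x$, if it has rank $2$ and satisfies
\[ \cE^1(N) \simeq \cE^2(N) \simeq \bC_x, \quad
\cE^3(N) = \cE^4(N) = 0. \]

\begin{proposition}\label{prop:criteria}

\begin{enumerate}

\item[{\rm (i)}] Assume that $\dim(X) = 3$. Let $Z$ be a finite local
complete intersection, $T$ a Cohen--Macaulay curve, and $M$ a line
bundle on $X$ such that $\rH^1(X,M) = 0$. Assume that
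$\omega_T \otimes M^{-1}$ has a section with cokernel
$\cO_Z \oplus G$, where $G$ is a line bundle on a smooth curve in $X$.
Then $Z$ is a zero scheme.

\item[{\rm (ii)}] Assume that $\dim(X) = 4$. If some coherent sheaf
on $X$ is nodal at $x$, then the reduced point $x$ is a zero scheme.

\end{enumerate}

\end{proposition}

\begin{proof}
(i) Let $L := \omega_X \otimes M^{-1}$. Then
$\cE^1(\cI_T) \otimes L = \omega_T \otimes M^{-1}$, and
$\cE^i(\cI_T) = 0$ for $i \geq 2$. Also, $\cI_T^{\vee} = \cO_X$, and
$\rH^2(X,L) = 0$ by Serre duality. So Lemma \ref{lem:ext} provides an
extension $F'$ of $\cI_T$ by $L$ such that
$\cE^1(F') \otimes L \simeq \cO_Z \oplus G$ and $\cE^i(F') = 0$ for
$i \geq 2$. We have $\cE^3(G) = 0$, and $\cE^3(\cO_Z) \simeq \cO_Z$
in view of the Koszul resolution. By Lemma \ref{lem:ext} (iii) with
$j = 1$, the dual of $F'$ satisfies the assumptions of Lemma
\ref{lem:zero}.

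(ii) Let $N$ be nodal at $x$. For $L$ sufficiently ample, a generator
of $\cE^1(N) \otimes L$ is the local class of an extension $N'$ of $N$
by $L$. This sheaf has rank $3$; moreover, $\cE^2(N') \simeq \bC_x$ and
$\cE^i(N') = 0$ for $i \neq 0,2$. By Lemma \ref{lem:ext} (iii) with
$j = 2$, we have $\cE^i(N'^{\vee}) \simeq \cE^{i+3}(\bC_x)$ for
$i \geq 1$. This equals $\bC_x$ if $i = 1$, and vanishes otherwise.
So Lemma \ref{lem:zero} applies again.
\end{proof}

\section{Finite subschemes of threefolds}
\label{sec:three}

In this section, $X$ has dimension $3$.

\subsection{Curves through a finite subscheme}
\label{subsec:curves}

We first restate the condition (\ref{eqn:odd}) in terms of vector
bundles.

\begin{lemma}\label{lem:odd}
If $X$ satisfies (\ref{eqn:odd}), then there exist a vector bundle $V$
of rank $3$ and a divisor $D$ such that $c_2(V) \cdot D$ is odd.
\end{lemma}

\begin{proof}
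If $D_1 \cdot D_2 \cdot D_3$ is odd for some divisors $D_i$, then we take
$V = \cO_X(D_1) \oplus \cO_X(D_2) \oplus \cO_X$ and $D = D_3$.
Otherwise, choose $D$, $C$ as in (\ref{eqn:odd}). By the Whitney formula,
the map $F \mapsto c_2(F) \cdot D$ yields a homomorphism
$K_0(X) \to \bZ/2\bZ$. It is nonzero, since $c_2(\cO_C) = - [C]$. So
$c_2(F) \cdot D$ is odd for some vector bundle $F$. Adding trivial
summands and twisting by $\cO_X(2m)$ does not change the Chern classes
modulo $2$; thus, we may assume that $F$ is globally generated of rank
$r \geq 3$. Then $r - 3$ general sections of $F$ are everywhere
independent, and the quotient bundle $V$ has the same Chern classes
as $F$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $Z \subset X$ be a non-empty finite local complete intersection,
and $V$ a vector bundle of rank $3$. Then there exists an integral
curve $C$ containing $Z$ and satisfying the following conditions:

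\begin{enumerate}

\item[{\rm (i)}] $C \setminus Z$ is smooth, and
$[C] \equiv c_2(V) \pmod 2$ in $\rH^4(X,\bZ)$.

\item[{\rm (ii)}] There is an invertible subsheaf $K \subset \omega_C$
such that $\omega_C/K \simeq \cO_Z$. Moreover,
$\deg(K) \equiv \ell(Z) \pmod 2$.

\end{enumerate}

\end{lemma}

\begin{proof}
Choose an even integer $m$ such that $\cI_Z \otimes V(m-1)$ is globally
generated, and let $f,g$ be general elements of
$\rH^0(X,\cI_Z \otimes V(m))$. Since $\cI_Z$ is locally generated by
three elements, the scheme of zeros of $f$ coincides with $Z$ in
a neighborhood of $Z$. Also, $f$ and $g$ have no common zero outside
$Z$. Let $C$ be the scheme of zeros of $f \wedge g$; it contains $Z$.

We claim that $C \setminus Z$ is empty, or is a smooth irreducible
curve. Let $\Omega := \bP^1 \times (X \setminus Z)$ and
$V' := \cO(1) \boxtimes V(m)$, a bundle of rank $3$ on $\Omega$. Denoting
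by $s,t$ the homogeneous coordinates on $\bP^1$, we may view $sf + tg$
as a general element of the space
\[ \Pi := \rH^0(\bP^1,\cO(1)) \otimes \rH^0(X,\cI_Z \otimes V(m)) \]
of sections of $V'$. As $f$ and $g$ have no common zero outside $Z$, the
scheme of zeros of $sf + tg$ projects isomorphically onto
$C \setminus Z$. By our choice of $m$, the evaluation map
$\Pi \to V'_a \oplus V'_b$ is surjective for any two distinct points
$a,b \in \Omega$. Thus, the universal scheme of zeros
$\cY \subset \Omega \times \Pi$ is a vector bundle over $\Omega$, and the
complement of the diagonal in $\cY \times_{\Pi} \cY$ is a vector bundle
over the complement of the diagonal in $\Omega \times \Omega$; both are
smooth and irreducible. So the generic fiber $\cY_{\eta}$ of
$\cY \to \Pi$, if non-empty, is a smooth curve over $\bC(\Pi)$ whose
square is irreducible. Hence $\cY_{\eta}$ is geometrically irreducible.
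This proves the claim.

In particular, $C$ has codimension at least $2$. By the Hilbert--Burch
theorem (see \cite[Thm.~20.15]{Eisenbud}), we have an exact sequence
\begin{equation}\label{eqn:HB}
0 \longrightarrow \cO_X^2 \stackrel{(f,g)}{\longrightarrow} V(m)
\longrightarrow \cI_C \otimes \det V(m) \longrightarrow 0,
\end{equation}
and $C$ is a Cohen--Macaulay curve of class $c_2(V(m))$. As $C$ has no
isolated or embedded points, it is integral by the claim. This shows (i).

By dualizing (\ref{eqn:HB}), we identify $\omega_C$ in a neighborhood
of $Z$ with the cokernel of $(f,g) : V(m)^{\vee} \to \cO_X^2$. The
quotient of this cokernel by the second basis vector is the structure
sheaf of the scheme of zeros of $f$, that is, $\cO_Z$. Let
$K \subset \omega_C$ be the subsheaf generated by that vector near $Z$,
and equal to $\omega_C$ outside $Z$. It is invertible, since $\omega_C$
is torsion-free and $C \setminus Z$ is smooth. Finally,
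\[ \deg(K) = \chi(\omega_C) - \ell(Z) - \chi(\cO_C)
= - 2 \chi(\cO_C) - \ell(Z), \]
which completes the proof of (ii).
\end{proof}

\subsection{Absorbing double poles}
\label{subsec:attach}

The next result is the main step of the construction. Note that it
holds for an arbitrary line bundle $M$.

\begin{proposition}\label{prop:attach}
Let $C \subset X$ be an integral curve, $W$ a reduced divisor contained
in the smooth locus of $C$, and $M$ a line bundle on $X$. Let $\sigma$
be a section of $\omega_C(2W) \otimes M^{-1}$ which vanishes at no point
of $W$. Then there exist a Cohen--Macaulay curve $T \subset X$ and
a section $\tau$ of $\omega_T \otimes M^{-1}$ such that
\[ \Coker(\tau) \simeq \Coker(\sigma) \oplus G, \]
where $G$ is a line bundle on a smooth curve in $X$.
\end{proposition}

\begin{proof}
Let $B$ be the scheme of zeros of two general sections of $\cI_W(m)$ on
$X$, where $m \gg 0$. Then $B$ is a smooth curve, and $B \cap C = W$ as
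schemes. Denote by $B'$ the curve with ideal $\cI_B^2$. We have an exact
sequence
\[ 0 \longrightarrow \cO_X(-3m)^2 \longrightarrow \cO_X(-2m)^3
\longrightarrow \cI_{B'} \longrightarrow 0. \]
So $B'$ is Cohen--Macaulay, and $\omega_{B'}$ is a quotient of
$\omega_X(3m)^2$. Moreover, $\rH^1(X,M(-2m)) = \rH^2(X,M(-3m)) = 0$ for
$m \gg 0$. Thus, we may assume that:

\begin{enumerate}

\item[{\rm (a)}] the restriction map $\rH^0(X,M) \to \rH^0(B',M)$ is
surjective;

\item[{\rm (b)}] the sheaf $\omega_{B'} \otimes M^{-1}$ is globally
generated.

\end{enumerate}

Let $T$ be the curve with ideal $\cI_C \cap \cI_{B'}$; it has no
embedded points, and hence is Cohen--Macaulay. The kernel of
$\cO_T \to \cO_{B'}$ is $\cI_B^2 \, \cO_C = \cO_C(-2W)$. By duality,
this gives an exact sequence
\begin{equation}\label{eqn:omega}
0 \longrightarrow \omega_{B'} \longrightarrow \omega_T
\longrightarrow \omega_C(2W) \longrightarrow 0.
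\end{equation}
The map $\rH^0(T,M) \to \rH^0(B',M)$ is surjective by (a); so its
transpose
\[ \rH^1(B',\omega_{B'} \otimes M^{-1}) \longrightarrow
\rH^1(T,\omega_T \otimes M^{-1}) \]
is injective. It follows that $\sigma$ lifts to a section of
$\omega_T \otimes M^{-1}$. The lifts form an affine space under
$\rH^0(B',\omega_{B'} \otimes M^{-1})$; let $\tau$ be a general one.

Outside $B$, we have $\Coker(\tau) = \Coker(\sigma)$. Also, the support
of $\Coker(\sigma)$ is disjoint from $B$. So it suffices to show that
$\Coker(\tau) \simeq \cO_B$ in the completed local ring at any point
$x \in B$.

If $x \in W$, then the smooth curves $B$ and $C$ have distinct tangents
at $x$, and we may choose local coordinates $u,v,w$ such that
$\cI_B = (u,v)$ and $\cI_C = (v,w)$. If $x \notin W$, then we choose local
equations $u,v$ of $B$ and set $w := 1$. In both cases,
$\cI_T = (v^2, uv, u^2 w)$ is the ideal of maximal minors of the matrix
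\[ \begin{pmatrix} v & uw & 0 \\ 0 & v & u \end{pmatrix}. \]
Hence $\omega_T$ is the cokernel of this matrix: it has generators
$e_1,e_2$ and relations
\begin{equation}\label{eqn:relations}
v e_1 = 0, \quad uw e_1 + v e_2 = 0, \quad u e_2 = 0.
\end{equation}
Trivialize $M$ at $x$, and write $\tau = \alpha e_1 + \beta e_2$.

If $\alpha$ is a unit, then $\Coker(\tau)$ is generated by $e_2$, and
$e_1 = c e_2$ in this module, where $c := -\beta/\alpha$. By
(\ref{eqn:relations}), the annihilator of $e_2$ is
$(cv, cuw + v, u) = (u,v)$, as desired. If $x \notin W$ and $\beta$ is
a unit, then we conclude by symmetry.

It remains to check that one of these two cases occurs. If $x \in W$,
then $e_2$ has image zero in $\omega_C(2W)$, as it is killed by $u$.
Since $\sigma$ does not vanish at $x$, it follows that $\alpha$ is a unit.
On the other hand, (\ref{eqn:relations}) shows that the restriction of
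$\omega_T \otimes M^{-1}$ to the curve $B \setminus W$ is a vector bundle
of rank $2$, with local basis $e_1,e_2$. It is generated by
$\rH^0(B',\omega_{B'} \otimes M^{-1})$ in view of (b). Thus, vanishing
at a given point of $B \setminus W$ is a condition of codimension $2$ on
the lift, and the general lift $\tau$ vanishes at no such point.
\end{proof}

\subsection{Applications to zero schemes}
\label{subsec:applications}

We can now prove our first main result:

\begin{theorem}\label{thm:three}
Let $X$ be a smooth projective threefold, and $Z \subset X$ a finite
local complete intersection. Then $Z$ is the scheme of zeros of a section
of a vector bundle of rank $3$ if and only if $\ell(Z)$ is even or $X$
satisfies (\ref{eqn:odd}).
\end{theorem}

\begin{proof}
Assume that $Z$ is the scheme of zeros of a section of a bundle $V$ of
rank $3$. Then $\ell(Z) = c_3(V)$. The Riemann--Roch theorem gives
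\[ 2 \, \big( \chi(V) - \chi(\det V) - 2 \chi(\cO_X) \big)
= c_3(V) - (c_1(V) + c_1(X)) \cdot c_2(V). \]
Since $c_2(V)$ is the class of a $1$-cycle, $X$ satisfies
(\ref{eqn:odd}) whenever $\ell(Z)$ is odd.

For the converse, we may assume that $Z$ is non-empty. There exist
a bundle $V$ of rank $3$ and a divisor $D$ such that
$c_2(V) \cdot D \equiv \ell(Z) \pmod 2$: take $D = 0$ if $\ell(Z)$ is
even, and use Lemma \ref{lem:odd} otherwise. Let $C$ and $K$ be as in
Lemma \ref{lem:curve}. Then the line bundle $\cO_C(D) \otimes K^{-1}$
has even degree. The line bundles of degree $0$ on $C$ form a connected
commutative algebraic group $\Pic^0(C)$, which is divisible. Hence
$\cO_C(D) \otimes K^{-1} \simeq L^2$ for some line bundle $L$ on $C$.

Choose $k$ so large that $L(k)$ is very ample and $\rH^1(X,M) = 0$,
where $M := \cO_X(D)(2k)$. The divisor $W$ of a general section of $L(k)$
is reduced and disjoint from $Z$, and we have
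$M \vert_C \simeq K(2W)$. So the inclusion $K \subset \omega_C$ yields
an exact sequence
\[ 0 \longrightarrow \cO_C \stackrel{\sigma}{\longrightarrow}
\omega_C(2W) \otimes M^{-1} \longrightarrow \cO_Z \longrightarrow 0. \]
We conclude by combining Propositions \ref{prop:attach} and
\ref{prop:criteria} (i).
\end{proof}

\begin{corollary}\label{cor:abelian}
Let $A$ be an abelian threefold.

\begin{enumerate}

\item[{\rm (i)}] $A$ has the diagonal property if and only if it
satisfies (\ref{eqn:odd}). Equivalently, there exist Hodge classes in
$\rH^2(A,\bZ)$ and $\rH^4(A,\bZ)$ with odd product.

\item[{\rm (ii)}] If $A$ has a polarization of odd degree, then it has
the diagonal property. The converse holds if $A$ has Picard number $1$.

\end{enumerate}

\end{corollary}

\begin{proof}
(i) The first assertion is Theorem \ref{thm:three} for $Z = \{ 0 \}$. The
second one follows from a theorem of Grabowski: every integral Hodge
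class on an abelian threefold is algebraic (see \cite{Grabowski}, and
also \cite{Totaro}).

(ii) Let $L$ be a polarization of odd degree. There is an isogeny
$f : A \to A'$ of degree $\chi(L)$ to a principally polarized abelian
threefold $(A',\Theta)$ (see \cite[\S 4.1]{BL}). By \cite{OU}, the latter
is a product of Jacobians, and hence contains a curve $C$ such that
$\Theta \cdot C = 3$. Then $f^*\Theta \cdot f^*C = 3 \chi(L)$ is odd.

Conversely, assume that the N\'eron--Severi group is generated by
a polarization $L$, of type $(1,d_2,d_3)$. By the hard Lefschetz theorem,
the group of Hodge classes in $\rH^4(A,\bZ)$ has rank $1$. Writing
$c_1(L)$ in a symplectic basis, we see that $c_1(L)^2/2d_2$ is integral
and indivisible; so it generates this group. Its product with $c_1(L)$
equals $3 d_3$. Thus, (\ref{eqn:odd}) forces $d_3$ to be odd. As $d_2$
divides $d_3$, it follows that $\chi(L) = d_2 d_3$ is odd.
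\end{proof}

\begin{remark}\label{rem:necessary}
The necessity of the above parity conditions is an instance of the
Chern class obstructions used in \cite{De08,De}. The new point is that
in dimension $3$, there is no further obstruction.
\end{remark}

\begin{example}\label{ex:threefolds}
Every finite local complete intersection is a zero scheme, if $X$ has
odd degree or contains a line in some projective embedding. The same
holds if $X$ is uniruled and $\rH^2(X,\cO_X) = 0$, for instance if $X$
is Fano. Indeed, all classes in $\rH^2(X,\bZ)$ and $\rH^4(X,\bZ)$ are
then algebraic (see \cite{Voisin}), and (\ref{eqn:odd}) follows from
Poincar\'e duality.

On the other hand, Koll\'ar showed that all curves on a very general
hypersurface of degree $48$ in $\bP^4$ have even degree (see
\cite{Trento}). On such a threefold, a finite set of points is a zero
scheme exactly when it has an even number of elements.
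\end{example}

\section{Abelian fourfolds}
\label{sec:four}

\subsection{Dual pairs of abelian surfaces}
\label{subsec:pairs}

Let $A$ be an abelian fourfold. A \emph{dual pair} in $A$ consists of two
abelian surfaces $B_1,B_2 \subset A$ such that $A = B_1 \times B_2$,
together with a line bundle $P$ on $A$ which is trivial on $B_1$ and on
$B_2$, and whose Chern class induces a perfect pairing
$\rH_1(B_1,\bZ) \times \rH_1(B_2,\bZ) \to \bZ$. Equivalently, $P$
identifies each $B_k$ with the dual of the other one, and is the
Poincar\'e bundle. We set $Y := B_1 \cup B_2$, with its reduced
structure.

\begin{lemma}\label{lem:pair}

\begin{enumerate}

\item[{\rm (i)}] The space $\Ext^1(\cI_Y \otimes P, \cO_A)$ has
dimension $1$.

\item[{\rm (ii)}] In any non-split extension
\[ 0 \longrightarrow \cO_A \longrightarrow N \longrightarrow
\cI_Y \otimes P \longrightarrow 0, \]
the sheaf $N$ is nodal at the origin.

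\end{enumerate}

\end{lemma}

\begin{proof}
(i) We have an exact sequence
\begin{equation}\label{eqn:Y}
0 \longrightarrow P \vert_Y \longrightarrow
\cO_{B_1} \oplus \cO_{B_2} \longrightarrow \bC_0 \longrightarrow 0.
\end{equation}
Since $\Ext^i(\bC_0,\cO_A) = 0$ for $i \neq 4$, it identifies
$\Ext^2(P \vert_Y,\cO_A)$ with the direct sum of the two lines
$\Ext^2(\cO_{B_k},\cO_A)$.

By \cite[\S 13]{Mumford}, the higher direct images of $P$ under either
projection vanish, except for the second one, which is $\bC_0$; likewise
for $P^{-1}$. In particular, $\Ext^1(P,\cO_A) = 0$. So
$\Ext^1(\cI_Y \otimes P,\cO_A)$ is the kernel of the natural map
\begin{equation}\label{eqn:kernel}
\Ext^2(\cO_{B_1},\cO_A) \oplus \Ext^2(\cO_{B_2},\cO_A)
\longrightarrow \Ext^2(P,\cO_A).
\end{equation}
The $k$th component of this map is Serre dual to the restriction
$\rH^2(A,P) \to \rH^2(B_k,P \vert_{B_k})$. The latter is an isomorphism,
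since the top direct image commutes with base change. Thus, the kernel of
(\ref{eqn:kernel}) is a line, and it projects isomorphically onto each
summand.

(ii) By (\ref{eqn:Y}) again, we have
\[ \cE^1(\cI_Y \otimes P) \simeq
\cE^2(\cO_{B_1}) \oplus \cE^2(\cO_{B_2})
\simeq \cO_{B_1} \oplus \cO_{B_2}, \quad
\cE^2(\cI_Y \otimes P) \simeq \bC_0, \]
and the higher $\cE^i$ vanish. Since
$\Ext^2(\cO_{B_k},\cO_A) = \rH^0(A,\cE^2(\cO_{B_k}))$, the proof of (i)
shows that the local class of our extension is a pair of nonzero
constants. Its cokernel is $\cO_{B_1 \cap B_2} = \bC_0$. Now apply Lemma
\ref{lem:ext} (i).
\end{proof}

The sheaf $N$ is uniquely determined up to isomorphism; we call it the
\emph{sheaf of the dual pair} $(B_1,B_2,P)$. Note that
$c_1(N) = c_1(P)$. Next, we check that it varies in flat families.

\begin{lemma}\label{lem:family}
Let $\cA \to S$ be a holomorphic family of polarized abelian fourfolds
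over a polydisc, with central fiber $A$. Let $N$ be the sheaf of a dual
pair $(B_1,B_2,P)$ in $A$, and $L$ a line bundle on $A$. Assume that on
every fiber, the lattices $\rH_1(B_k,\bZ)$ span complex subspaces of the
Lie algebra, and the classes $c_1(P)$, $c_1(L)$ are of type $(1,1)$.
Then after shrinking $S$, the sheaf $N \otimes L$ extends to a coherent
sheaf on $\cA$, flat over $S$, whose restriction to every fiber is nodal
at the origin.
\end{lemma}

\begin{proof}
The two sublattices yield a decomposition $\cA = \cB_1 \times_S \cB_2$.
Since $S$ is Stein and contractible, the exponential sequence shows
that $P$, $L$ extend to line bundles $\cP$, $\cL$ on $\cA$. Tensoring
$\cP$ with the pullbacks of the inverses of its restrictions to $\cB_1$
and $\cB_2$, we obtain a dual pair in every fiber.

Let $\cY := \cB_1 \cup \cB_2$. Its structure sheaf is the kernel of
a surjection $\cO_{\cB_1} \oplus \cO_{\cB_2} \to \cO_S$. Hence $\cY$ is
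flat over $S$ with reduced fibers, and $\cI_{\cY} \otimes \cP$ is flat
with fibers $\cI_{\cY_s} \otimes \cP_s$. By Lemma \ref{lem:pair}, the
spaces $\Ext^1(\cI_{\cY_s} \otimes \cP_s, \cO_{\cA_s})$ all have
dimension $1$. As $S$ is reduced, the base change theorem for relative
$\Ext$ sheaves (see \cite{BPS}) implies that the first such sheaf is
a line bundle on $S$, having these spaces as fibers. A local generator
gives an extension of $\cI_{\cY} \otimes \cP$ by $\cO_{\cA}$ which is
flat over $S$, and splits on no fiber. Its tensor product with $\cL$ is
the desired sheaf.
\end{proof}

\subsection{A sheaf with many symmetries}
\label{subsec:sym}

Fix an elliptic curve $E$, and denote by $e$ the Riemann form of
$\cO_E(0)$ on $\rH_1(E,\bZ)$. Consider the lattice $U := \bZ[i]^2$, with
coordinates
\[ z_1 = x_1 + i y_1, \quad z_2 = x_2 + i y_2, \]
and set
\[ A_0 := E \otimes_{\bZ} U \simeq E^4, \quad
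\Lambda := \rH_1(A_0,\bZ) = \rH_1(E,\bZ) \otimes_{\bZ} U. \]
Every automorphism of $U$ acts on $A_0$. Also, every integral symmetric
bilinear form $\beta$ on $U$ yields the Chern class $e \otimes \beta$ of
a line bundle on $A_0$, which is ample if $\beta$ is positive definite.
We identify $\beta$ with this class, and with the quadratic form
$u \mapsto \beta(u,u)$. A primitive linear form $l$ on $U$ defines
a homomorphism $A_0 \to E$; its kernel is a divisor $[l]$ of class $l^2$.

We now introduce the three divisors
\[ D_1 := [x_1] + [y_1], \quad D_2 := [x_2] + [y_2], \quad
D_3 := [x_1 + y_2] + [y_1 - x_2], \]
and we set
\[ B_1 := \{ y_1 = y_2 = 0 \}, \quad B_2 := \{ x_1 = x_2 = 0 \}, \quad
P := \cO_{A_0}(D_1 + D_2 - D_3). \]
Both $\cO_{A_0}(D_1 + D_2)$ and $\cO_{A_0}(D_3)$ restrict to
$\cO([x_1] + [x_2])$ on $B_1$, and to $\cO([y_1] + [y_2])$ on $B_2$.
Moreover, the class of $P$ is
\[ p := 2 (x_2 y_1 - x_1 y_2) = 2 \, \Im(z_1 \bar{z}_2). \]
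So $(B_1,B_2,P)$ is a dual pair. From now on, $N$ denotes its sheaf.

Let $\Gamma \subset {\rm GL}_2(\bZ[i])$ be the group generated by
${\rm SL}_2(\bZ)$ and the involution
\[ \iota : (z_1,z_2) \longmapsto (z_1 - i z_2, - z_2). \]

\begin{proposition}\label{prop:sym}

\begin{enumerate}

\item[{\rm (i)}] For any $\gamma \in \Gamma$, the sheaf $\gamma^*(N)$
is isomorphic to the tensor product of $N$ with a line bundle.

\item[{\rm (ii)}] For any coprime integers $a,b$, there exists
$\gamma \in \Gamma$ such that
$\gamma^*(p) = 2 \vert a z_1 + b z_2 \vert^2 - p$.

\end{enumerate}

\end{proposition}

\begin{proof}
(i) The group ${\rm SL}_2(\bZ)$ preserves $B_1$, $B_2$ and $p$. Hence it
preserves the isomorphism classes of $P$ and $N$. It remains to treat
$\iota$. For this, consider the kernel $R$ of the sum map
\[ \cO_{A_0}(-D_1) \oplus \cO_{A_0}(-D_2) \oplus \cO_{A_0}(-D_3)
\longrightarrow \cO_{A_0}. \]
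Since $\iota$ exchanges $D_1$ and $D_3$ and preserves $D_2$, we have
$\iota^*(R) \simeq R$. So it suffices to show that
$R(D_1 + D_2) \simeq N$.

The divisor $D_1 + D_2$ has simple normal crossings. Thus, the scheme
$D_1 \cap D_2$ is reduced; its components are
\[ B_1, \quad B_2, \quad \{ x_1 = y_2 = 0 \}, \quad
\{ y_1 = x_2 = 0 \}. \]
The divisor $D_3$ contains the last two of them, but neither $B_1$ nor
$B_2$. Hence the projection $R \to \cO_{A_0}(-D_3)$ has image
\[ \cO_{A_0}(-D_3) \cap \cI_{D_1 \cap D_2} = \cI_Y(-D_3). \]
Its kernel is $\cO_{A_0}(-D_1-D_2)$, as $D_1$ and $D_2$ have no common
component. We obtain an exact sequence
\[ 0 \longrightarrow \cO_{A_0} \longrightarrow R(D_1 + D_2)
\longrightarrow \cI_Y \otimes P \longrightarrow 0. \]
It does not split, since $R$ is reflexive (being the kernel of a map of
vector bundles) and $\cI_Y$ is not. Thus, $R(D_1 + D_2) \simeq N$ by
Lemma \ref{lem:pair}.

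(ii) We have $\iota^*(p) = 2 \vert z_2 \vert^2 - p$. Pull this back by
a matrix in ${\rm SL}_2(\bZ)$ with second row $(a,b)$.
\end{proof}

\subsection{Families of Weil type}
\label{subsec:weil}

We will need some linear algebra. Let $\lambda$ be the unimodular
alternating form on $U$ given by
$\lambda(z,z') := \Im(z_1 z'_2 - z_2 z'_1)$. Denote by $\cH$ the real
vector space of hermitian forms
\[ \beta = a \vert z_1 \vert^2 + b \vert z_2 \vert^2
+ 2 \, \Re(c z_1 \bar{z}_2) \quad (a,b \in \bR, \ c \in \bC); \]
it has dimension $4$, contains $p$ and is stable under $\Gamma$.
For such a form, we set $\det(\beta) := ab - \vert c \vert^2$, and we
define an $\bR$-linear endomorphism of $U_{\bR} = \bC^2$ by
\[ j_{\beta}(z_1,z_2) := \big( - i (\bar{c} \bar{z}_1 + b \bar{z}_2), \,
i (a \bar{z}_1 + c \bar{z}_2) \big). \]
A direct computation gives
\begin{equation}\label{eqn:j}
\beta(z,z') = \lambda(z, j_{\beta}(z')), \quad
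j_{\beta}^2 = - \det(\beta) \, \id.
\end{equation}
For example, $j_p$ is the complex conjugation, and its two eigenspaces
correspond to $B_1$ and $B_2$. Every $\gamma \in \Gamma$ has determinant
$\pm 1$, and hence preserves $\lambda$ up to sign. It follows that
$j_{\gamma^*(p)} = \pm \gamma^{-1} j_p \gamma$; so the eigenspaces of this
involution correspond to $\gamma^{-1}(B_1)$ and $\gamma^{-1}(B_2)$.

Now fix an integer $m \geq 1$, and set
\[ d := 4m - 1, \quad
h := p + 2 \vert z_1 \vert^2 + 2m \vert z_2 \vert^2. \]
Then $\det(h) = d$. Moreover, $h$ is the orthogonal sum of the binary
forms
\[ 2 x_1^2 - 2 x_1 y_2 + 2m y_2^2, \quad
2 y_1^2 + 2 y_1 x_2 + 2m x_2^2, \]
both positive definite with elementary divisors $(1,d)$. Thus,
$\psi := e \otimes h$ is a polarization of $A_0$ of type $(1,1,d,d)$.
Consider the non-degenerate symmetric form $q := e \otimes \lambda$ on
$\Lambda$, and the endomorphism $J := \id \otimes j_h$. By (\ref{eqn:j}),
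we have $\psi(v,v') = q(v,Jv')$ and $J^2 = -d$. As $\psi$ is alternating,
$J$ is skew-adjoint for $q$, and hence $\psi(Jv,Jv') = d \, \psi(v,v')$.

Let $\cD$ be the space of complex structures $I$ on $\Lambda_{\bR}$ which
commute with $J$ and are polarized by $\psi$. Every such $I$ preserves
$q$; we denote the corresponding abelian fourfold by $A_I$. The complex
structure $I_0$ of $A_0$ lies in $\cD$. Since $J$ acts on the Lie algebra
of $A_0$ by a real matrix, its eigenvalues $\pm \sqrt{-d}$ both have
multiplicity $2$. So the $A_I$ are of Weil type. We will use the following
standard facts on these (see \cite[\S 5, Thm.~6.12]{vG94} and
\cite[\S 9.6]{BL}). The space $\cD$ is a connected complex manifold of
dimension $4$, and $A_I$ has Picard number $1$ for very general $I$. The
quotient of $\cD$ by a torsion-free congruence subgroup of the
automorphism group of $(\Lambda,\psi,J)$ is an irreducible
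quasi-projective variety $S_d$, over which the $A_I$ form a projective
abelian scheme $\cA \to S_d$.

For any $\gamma \in \Gamma$, denote by $\cD_{\gamma} \subset \cD$ the
locus where the class $\gamma^*(p)$ is of type $(1,1)$.

\begin{lemma}\label{lem:loci}

\begin{enumerate}

\item[{\rm (i)}] Each $\cD_{\gamma}$ is a connected smooth hypersurface
of $\cD$ containing $I_0$. For any $I \in \cD_{\gamma}$, the subspaces
$\rH_1(\gamma^{-1}(B_k),\bR)$ of $\Lambda_{\bR}$ are stable under $I$.

\item[{\rm (ii)}] There are infinitely many distinct hypersurfaces
$\cD_{\gamma}$.

\end{enumerate}

\end{lemma}

\begin{proof}
(i) Let $\varepsilon := \id \otimes j_{\gamma^*(p)}$. This is an
involution, and its eigenspaces $\Lambda_+,\Lambda_-$ in $\Lambda_{\bR}$
are the two subspaces in the statement. The class $\gamma^*(p)$ is the
alternating form $q(v,\varepsilon v')$. Since every $I \in \cD$ preserves
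$q$, we see that $I \in \cD_{\gamma}$ if and only if $I$ commutes with
$\varepsilon$, that is, preserves $\Lambda_+$ and $\Lambda_-$.
In particular, $I_0 \in \cD_{\gamma}$.

Polarizing the second identity in (\ref{eqn:j}), we obtain
$J \varepsilon + \varepsilon J = 2c$ for some real number $c$. So the
invertible map $J - c$ takes $\Lambda_+$ onto $\Lambda_-$. Therefore,
\[ \Lambda_{\bR} = \Lambda_+ \oplus J \Lambda_+. \]
As $\varepsilon$ is skew-adjoint for $q$, the subspace $\Lambda_+$ is
totally isotropic for $q$. Since $\psi(v,Jv') = - d \, q(v,v')$, the above
decomposition is orthogonal for $\psi$. Thus, every complex structure on
$\Lambda_+$ which is polarized by $\psi$ extends uniquely to a point of
$\cD$. This extension preserves $(J - c) \Lambda_+ = \Lambda_-$, and
hence lies in $\cD_{\gamma}$. So $\cD_{\gamma}$ is identified with the
Siegel space of $(\Lambda_+,\psi)$, a connected complex manifold of
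dimension $3$.

(ii) By the proof of (i), if $I$ is a very general point of
$\cD_{\gamma}$, then $A_I$ is isogenous to the square of a very general
polarized abelian surface; hence it has Picard number $3$. As
a consequence, all the forms $\delta^*(p)$ such that
$\cD_{\delta} = \cD_{\gamma}$ lie in one linear hyperplane of $\cH$.

Assume that there are only finitely many $\cD_{\gamma}$. By Proposition
\ref{prop:sym} (ii), the forms
\[ 2 a^2 \vert z_1 \vert^2 + 2 b^2 \vert z_2 \vert^2
+ 4ab \, \Re(z_1 \bar{z}_2) - 2 \, \Im(z_1 \bar{z}_2), \]
where $a,b$ are coprime integers, then lie in finitely many hyperplanes.
But every nonzero linear form on $\cH$, evaluated on this expression, is
a nonzero polynomial in $a,b$. Since the pairs of coprime integers are
Zariski dense in the plane, this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:four}
Let $d$ be a positive integer such that $d \equiv 3 \pmod 4$.

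\begin{enumerate}

\item[{\rm (i)}] There is a dense Zariski open subset of $S_d$ over which
every fiber of $\cA$ has the diagonal property.

\item[{\rm (ii)}] The very general fiber has the diagonal property, has
Picard number $1$, and is not isomorphic to a Jacobian.

\end{enumerate}

\end{theorem}

\begin{proof}
(i) Choose a line bundle $L$ on $A_0$ of class
$\vert z_1 \vert^2 + m \vert z_2 \vert^2$, and let $N_0 := N \otimes L$.
Then $c_1(N_0) = h$. Fix a relatively ample line bundle $\cO_{\cA}(1)$,
and an integer $t$ such that $N_0(t)$ is globally generated and has no
higher cohomology. Let $r := \dim \rH^0(A_0,N_0(t))$. Denote by $\Quot$
the relative Quot scheme over $S_d$ which parameterizes the quotients of
$\cO_{\cA}(-t)^r$ having the same Hilbert polynomial as $N_0$; it is of
finite type.

The points of $\Quot$ at which the quotient sheaf is nodal at the origin
form a constructible subset. Indeed, over a dense open subset of any
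integral subscheme of $\Quot$, the sheaves $\cE xt^i(-,\cO)$ of the
universal quotient, $1 \leq i \leq 4$, are flat and commute with
restriction to fibers (see \cite[IV.6.9.1, IV.9.4.3]{EGA}). After
shrinking that open subset, the nodal condition holds at all of its
points, or at none. By Chevalley's theorem, the image
$\Sigma \subset S_d$ of this subset of $\Quot$ is constructible. In view
of Proposition \ref{prop:criteria} (ii), every fiber of $\cA$ over
$\Sigma$ has the diagonal property. So it suffices to show that $\Sigma$
is dense.

Let $\gamma \in \Gamma$. By Proposition \ref{prop:sym} (i), we have
$N_0 \simeq \gamma^*(N) \otimes L_{\gamma}$ for some line bundle
$L_{\gamma}$. Here $\gamma^*(N)$ is the sheaf of the dual pair
$(\gamma^{-1}(B_1), \gamma^{-1}(B_2), \gamma^*(P))$, and
\[ 2 c_1(L_{\gamma}) = h - \gamma^*(p) \]
is of type $(1,1)$ along $\cD_{\gamma}$. By Lemmas \ref{lem:loci} (i) and
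\ref{lem:family}, it follows that $N_0$ extends to a flat family of
sheaves $N_I$, nodal at the origin, over a neighborhood of $I_0$ in
$\cD_{\gamma}$. These sheaves are algebraic by GAGA, and have the same
Hilbert polynomial as $N_0$. Since $N_0(t)$ has no higher cohomology, its
sections extend to the family near $I_0$; so $N_I$ is a quotient of
$\cO_{A_I}(-t)^r$ for $I$ close to $I_0$. Thus, some neighborhood of $I_0$
in $\cD_{\gamma}$ is mapped into $\Sigma$.

Let $\cD' \subset \cD$ be the preimage of the Zariski closure of $\Sigma$.
This is a closed analytic subset, independent of $\gamma$, and we just
saw that it contains a non-empty open subset of each $\cD_{\gamma}$. By
Lemma \ref{lem:loci}, it therefore contains infinitely many irreducible
hypersurfaces through $I_0$. But an analytic set has only finitely many
irreducible components through any point. Hence $\cD' = \cD$, and $\Sigma$
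is dense.

(ii) The very general fiber has Picard number $1$, and has the diagonal
property by (i). As the class $\psi$ is indivisible, it generates the
N\'eron--Severi group. Its degree is $d^2 > 1$; so there is no principal
polarization.
\end{proof}

\begin{remark}\label{rem:related}
Markman obtains families of fourfolds of Weil type containing products
$B \times \widehat{B}$ from spin representations, and he deforms sheaves
built from the extension groups between ideal sheaves of subschemes of
length at least $3$ in $B$ (see \cite[\S 1.4]{Markman}). The sheaf of
a dual pair should be viewed as the analogue for one point. When $d = 3$,
fourfolds of Weil type with a polarization of degree $9$ also occur in
Schoen's work (see \cite{Schoen} and \cite[\S 6]{vG22}). The above proof
does not depend on these results.
\end{remark}

\begin{remark}\label{rem:principal}
The congruence on $d$ comes from the choice of $N_0$: we needed
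$h - p$ to be divisible by $2$. For any integral form $h \in \cH$ with this
property, the coefficients $a,b$ are even and $c \equiv i \pmod 2$, so
that $\det(h) \equiv 3 \pmod 4$. In particular, our construction cannot
yield $d = 1$, and Debarre's question on principally polarized abelian
varieties with Picard number $1$ is left open.
\end{remark}

\end{document}
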